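\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LA}{\mathscr{L}_{\mathbb{A}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bc}[1]{[\![#1]\!]}
\newcommand{\dx}{\,{\rm d}\mathbf{x}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\title{Bi-Hamiltonian Systems of Every Dimension\\ Defined by Novikov Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

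\begin{document}
\maketitle

\begin{abstract}
Szablikowski [\textit{SIGMA} \textbf{15} (2019), 094] used constant central extensions to add independent variables to bi-Hamiltonian systems on Novikov algebras, and classified the relevant algebras up to dimension four. We determine, for indecomposable algebras of any dimension, on how many variables such a system can depend essentially. With constant coefficients the maximum is $3+1$. When the coefficients depend on the additional variables, the number is governed by the Lie algebra generated by two vector fields, and it is unbounded. In particular, two components suffice in every dimension. The systems have Lax pairs and, under a Diophantine condition, infinitely many independent commuting Hamiltonians on the space of smooth periodic functions. We also prove that an $n$-dimensional algebra of this class carries at most $n/2$ independent invariant forms, and we classify the algebras attaining this bound.

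\medskip
\noindent\textit{Mathematics Subject Classification:} 37K10; 17B80; 37K30
\end{abstract}

\section{Introduction}

The article \cite{Sz} extends the $(1+1)$-dimensional bi-Hamiltonian systems of \cite{SS} to more independent variables. It starts from a Novikov algebra $\A$ with a right unity and a Killing form, and attaches one new variable $y_\alpha$ to each linearly independent invariant form on $\A$. The algebras are listed there up to dimension four, with the help of \cite{FLS}. The largest example has four components and $3+1$ variables, and the hierarchy is treated with formal inverses of differential operators. The two-component case in $2+1$ variables goes back to \cite{OR,SeSz}. This leaves open which dimensions can really be reached, how many components are needed, and whether the hierarchy exists on an actual function space.

A Novikov algebra defines a Lie bracket $\bc{u,v}=u_x\cdot v-v_x\cdot u$ on $\A$-valued functions \cite{BN,GD}. Two central extensions, represented by operators $C_0$ and $C_1$, give the Poisson pencil
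\begin{equation}\label{pencil}
\cP_1-\lambda\cP_0=\bc{u,\,\cdot\,}+C_1-\lambda C_0 .
\end{equation}
In terms of a potential $w$ with $u=C_0w$, the associated Euler equation is
\begin{equation}\label{euler}
C_0w_t=\bc{C_0w,w_x}+C_1w_x .
\end{equation}
We allow any number $N$ of variables $y_\alpha$, and we allow the coefficients of $C_0$, $C_1$ to depend on them. Since a variable may occur in a system and yet be removable, we count variables by an invariant, the \emph{essential dimension}, defined in Section~\ref{sec:dim}.

Our main result, Theorem~\ref{main}, computes this invariant. For indecomposable $\A$, each $C_i$ determines a divergence-free vector field $Y_i$ in the variables $y_\alpha$. The essential dimension of \eqref{euler} is at most
\begin{equation*}
2+\rk\operatorname{Lie}(Y_0,Y_1),
\end{equation*}
with equality when $Y_0$ and $Y_1$ are pointwise independent at a generic point. Constant vector fields commute, so the scheme of \cite{Sz} never exceeds $3+1$, and its four-component example has essential dimension at most $2+1$. Non-commuting fields remove this barrier: \emph{every} algebra of the class, including the two-dimensional one, gives systems of essential dimension $N+2$ for every $N\geqslant2$ (Theorem~\ref{every}).

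Three further results complete the picture. Theorem~\ref{centext} shows that no other differential extensions vanishing on constants are available. Theorem~\ref{bound} carries the classification of algebras with many invariant forms from dimension four to all dimensions. Theorem~\ref{hier} proves the existence, commutativity and independence of the whole hierarchy on smooth periodic functions.

We use several ideas from elsewhere. The second cohomology of general current algebras is described in \cite{NW,Zu}, where our cocycles appear as those of Kac--Moody type; Theorem~\ref{centext} is an explicit counterpart for Novikov algebras, with a direct proof. Novikov algebras with a Killing form are studied by double extensions in \cite{DH}. The hierarchy is obtained by adapting the dressing argument of \cite{DS}. Non-holonomic characteristic distributions are central to the five-dimensional theory of \cite{KMa}, and integrable deformations with variable coefficients in four dimensions appear in \cite{KMo}. Lax-integrable equations in arbitrarily many variables are known from Lie algebras of vector fields in many variables \cite{MS}. Here, in contrast, the Lie bracket differentiates only in $x$, and every other space variable comes from the central extension.

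\section{Novikov algebras}

Let $\A$ be a complex Novikov algebra of dimension $n$, and write $a\cdot b=L_ab=R_ba$. Right commutativity and left symmetry give
\begin{equation}\label{ids}
[R_a,R_b]=0,\qquad [L_a,R_b]=R_{a\cdot b}-R_bR_a,\qquad [L_a,L_b]=R_bL_a-R_aL_b .
\end{equation}
Since $(\ad R_b)^2L_a=0$, the joint generalized eigenspaces of the operators $R_b$ are ideals (compare \cite{Ze}). If $\A$ is indecomposable, each $R_b$ therefore has a single eigenvalue $\chi(b)$. Taking traces in \eqref{ids} shows that $\chi(a\cdot b)=\chi(a)\chi(b)$.

If $\A$ has a right unity $e$, we put $L=L_e$ and denote its generalized eigenspaces by $\A_\mu$. By \eqref{ids}, $[L,R_b]=R_{(L-1)b}$. Thus $L-1$ is a derivation and $\A_\mu\cdot\A_\nu\subset\A_{\mu+\nu-1}$.

Let $\Omega$ be the torus with $2\pi$-periodic coordinates $x$ and $y=(y_1,\dots,y_N)$, where $N\geqslant1$. We write $\partial_\alpha=\partial/\partial y_\alpha$, and denote by $\LA$ the Lie algebra $C^\infty(\Omega,\A)$ with the bracket $\bc{u,v}=u_x\cdot v-v_x\cdot u$.

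A symmetric bilinear form $\eta$ on $\A$ is called \emph{invariant} if
\begin{equation}\label{inv}
\eta(c,\,p\,a\cdot b-q\,b\cdot a)=\eta(a,\,q\,b\cdot c-r\,c\cdot b)\qquad\text{whenever } p+q+r=0 .
\end{equation}
Testing on exponentials shows that this means that $\int\eta(w,\bc{u,v})\,{\rm d}x$ is cyclically symmetric in $u$, $v$, $w$. Comparing the coefficients of $p$ and $q$ turns \eqref{inv} into
\begin{equation}\label{adj}
\eta(R_ba,c)=\eta(a,R_bc),\qquad \eta(L_ba,c)=-\eta\bigl(a,(L_b+R_b)c\bigr).
\end{equation}
These relations are equivalent to the quasi-Frobenius and cyclic conditions of \cite{Sz}.

\section{Central extensions}

We consider all bilinear forms on $\LA$ given by finite sums
\begin{equation}\label{general}
\omega(u,v)=\int_\Omega\sum_{(k,\beta)\neq(0,0)}c_{k,\beta}(y)\bigl(\partial_x^k\partial_y^\beta u,v\bigr)\dx ,
\end{equation}
where $\beta$ is a multi-index and the $c_{k,\beta}$ are smooth functions with values in bilinear forms on $\A$. As in \cite{Sz}, there is no term of order zero, so $\omega$ vanishes on constant $u$. A constant form $c$ is said to be \emph{of type $k$} if $\int_\Omega c(\partial_x^ku,v)\dx$ is a $2$-cocycle. The forms of types $1$, $2$, $3$ are described in \cite{BN}.

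\begin{Theorem}\label{centext}
Suppose that $\A\cdot\A=\A$. The form \eqref{general} is a $2$-cocycle if and only if
\begin{equation}\label{cocycle}
\omega(u,v)=\int_\Omega\Bigl[\sum_\alpha\eta_\alpha(\partial_\alpha u,v)+g(u_x,v)+f(u_{xx},v)+h(u_{xxx},v)\Bigr]\dx ,
\end{equation}
where for every $y$ the forms $\eta_\alpha(y)$ are invariant and $g(y)$, $f(y)$, $h(y)$ are of types $1$, $2$, $3$, and where
\begin{equation}\label{div}
\sum_\alpha\partial_\alpha\eta_\alpha=0 .
\end{equation}
\end{Theorem}

\begin{proof}
Let $\omega_\eta$ be the part of \eqref{cocycle} containing the $\eta_\alpha$. It is skew-symmetric by \eqref{div}. By invariance and the Leibniz rule,
\begin{equation*}
\omega_\eta(w,\bc{u,v})+\text{cycl.}=-\int_\Omega\sum_\alpha(\partial_\alpha\eta_\alpha)(w,\bc{u,v})\dx=0 .
\end{equation*}
The other terms are cocycles for each fixed $y$. This proves sufficiency.

Conversely, let \eqref{general} be a nonzero cocycle of order $m$ in the $y$-derivatives, and put
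\[
\sigma(r,\mathbf r)=\sum_{k,\,|\beta|=m}c_{k,\beta}(y)\,r^k\mathbf r^\beta .
\]
Substitute
\[
u=a\,{\rm e}^{px+\tau\mathbf p y},\qquad v=b\,{\rm e}^{qx+\tau\mathbf q y},\qquad w=c\,\phi(y)\,{\rm e}^{rx+\tau\mathbf r y}
\]
into the cocycle identity. Here $\tau\in\mathbb N$, the function $\phi$ is arbitrary, and the exponents have entries in ${\rm i}\mathbb Z$ with $p+q+r=0$ and $\mathbf p+\mathbf q+\mathbf r=0$. The coefficient of $\tau^m$ gives, at every $y$, the polynomial identity
\begin{multline}\label{symb}
\sigma(r,\mathbf r)(c,\,p\,a\cdot b-q\,b\cdot a)+\sigma(p,\mathbf p)(a,\,q\,b\cdot c-r\,c\cdot b)\\
+\sigma(q,\mathbf q)(b,\,r\,c\cdot a-p\,a\cdot c)=0 .
\end{multline}
By homogeneity it holds separately for the part of $\sigma$ of each degree $k$ in $r$. If the first summand vanishes identically for such a part, then that part is zero, because $\A\cdot\A=\A$.

Suppose $m\geqslant2$. The mixed derivatives $\partial^2/\partial\mathbf p_\alpha\partial\mathbf q_\gamma$ kill the last two summands. Hence all second $\mathbf r$-derivatives of the first summand vanish, and $\sigma=0$, a contradiction.

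Suppose $m=1$. For each $\alpha$, the coefficients of $\mathbf r_\alpha$, $\mathbf p_\alpha$ and $\mathbf q_\alpha$ in the three summands must coincide. Their common value is a polynomial of degree $k+1$ in $p$, $q$ divisible by $(pqr)^k$, so it is zero for $k\geqslant1$. Thus $\sigma=\sum\eta_\alpha\mathbf r_\alpha$, and each $\eta_\alpha$ satisfies \eqref{inv}. Integrating by parts in $\omega(u,v)+\omega(v,u)=0$ shows that $\eta_\alpha$ is symmetric and that \eqref{div} holds. After subtracting the cocycle $\omega_\eta$ we may assume $m=0$.

For $m=0$, skew-symmetry and \eqref{symb} say that each $c_{k,0}(y)$ is of type $k$. If $k\geqslant4$, the monomials $p^2q^{k-1}$ and $p^3q^{k-2}$ occur only in the first summand. Their coefficients give
\begin{equation*}
c_{k,0}(c,a\cdot b)=\tfrac{k-1}{2}\,c_{k,0}(c,b\cdot a)=\tfrac{k-2}{3}\,c_{k,0}(c,b\cdot a),
\end{equation*}
so $c_{k,0}=0$. This last step is the known one-variable bound, see \cite{BN,Ho}.
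\end{proof}

\section{Killing form}

We call $\A$ \emph{admissible} if it has a right unity $e$ and a non-degenerate invariant form $\kappa$. These are the hypotheses of \cite[Theorem~5.1]{Sz}. The Killing form on $\LA$ is $\K(u,v)=\int_\Omega\kappa(u,v)\dx$. A cocycle \eqref{cocycle} can be written as $\omega(u,v)=\K(Cu,v)$ with
\begin{equation}\label{C}
C=\sum_\alpha\hat\eta_\alpha(y)\partial_\alpha+\hat g(y)\partial_x+\hat f(y)\partial_x^2+\hat h(y)\partial_x^3 .
\end{equation}
We call $C$ a \emph{cocycle operator}. Since $\K(w,\bc{u,v})$ is totally skew-symmetric, the cocycle conditions say exactly that $C$ is a skew-adjoint derivation of $\LA$.

By \eqref{adj}, if $\kappa(\hat\eta\,\cdot,\cdot)$ is invariant then $\hat\eta$ commutes with all $L_a$ and $R_a$, that is, $\hat\eta$ lies in the centroid $Z(\A)$. Conversely, $z\in Z(\A)$ satisfies $za=z(a\cdot e)=a\cdot ze$. So $z=R_{ze}$ is self-adjoint and $\kappa(z\,\cdot,\cdot)$ is invariant. Thus $Z(\A)$ is a commutative algebra, and $d(\A)=\dim Z(\A)$ is the number of independent invariant forms. This is the number of additional variables in \cite{Sz}.

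If $X\in\operatorname{End}\A$ and $X\partial_x^k$ is a derivation, $k\geqslant1$, then
\[
(p+q)^kX(p\,a\cdot b-q\,b\cdot a)=p^k(p\,Xa\cdot b-q\,b\cdot Xa)+q^k(p\,a\cdot Xb-q\,Xb\cdot a).
\]
The coefficients of $p^{k+1}$ and $p^kq$ give (compare \cite[Lemma~4.2]{Sz})
\begin{equation}\label{X}
[X,R_b]=0,\qquad [X,L_b]=kR_bX-\delta_{k1}R_{Xb}.
\end{equation}
So all coefficients of $C$ commute with the self-adjoint operators $R_b$. Hence $\kappa$, the pencil \eqref{pencil} and the system \eqref{euler} split along the joint generalized eigenspaces of the $R_b$. Each of these ideals is indecomposable, since its centroid contains no non-trivial projection. \emph{From now on $\A$ is admissible and indecomposable.}

The following algebras will serve as models. Let $Z$ be a finite-dimensional local commutative associative unital algebra with character $\chi_Z\in Z^*$, and let $m\geqslant0$. On $Z\oplus\CC^m\oplus Z^*$ define the commutative associative product
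\begin{equation*}
(z,v,\xi)(z',v',\xi')=\bigl(zz',\ \chi_Z(z)v'+\chi_Z(z')v,\ z\xi'+z'\xi+(v^{\rm T}v')\chi_Z\bigr).
\end{equation*}
Let $L$ act on the three summands by $1$, $-\frac12$, $-2$. Then $L-1$ is a derivation, so $a\cdot b=a(Lb)$ is a Novikov product of Gel'fand--Dorfman type. We denote this algebra by $\A(Z,m)$.

\begin{Theorem}\label{bound}
For every $\A$ of dimension $n$ we have $d(\A)\leqslant n/2$. Every pair $(n,d)$ with $1\leqslant d\leqslant n/2$ occurs. Equality $d(\A)=n/2$ holds if and only if $\A\cong\A(Z,0)$ for a local algebra $Z$, which is then unique up to isomorphism.
\end{Theorem}

\begin{proof}
Put $Z=Z(\A)$. The map $z\mapsto ze$ is injective, and $L(ze)=z(e\cdot e)=ze$. Hence $d(\A)\leqslant\dim\A_1$. By \eqref{adj} the adjoint of $L$ is $-1-L$, so $\kappa$ pairs $\A_1$ perfectly with $\A_{-2}$. This gives the bound.

In the case of equality, $\A=\A_1\oplus\A_{-2}$ with $\A_1=Ze$, and $\kappa$ identifies the $Z$-module $\A_{-2}$ with $Z^*$. As $L=1$ on $\A_1$, we have $L=-2$ on $\A_{-2}$. For $\xi,\xi'\in\A_{-2}$ it follows that
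\[
ze\cdot z'e=zz'e,\qquad \xi\cdot ze=z\xi,\qquad ze\cdot\xi=-2z\xi,\qquad \xi\cdot\xi'\in\A_{-5}=0 .
\]
The algebra $Z$ is local because each of its elements has one eigenvalue. So $\A\cong\A(Z,0)$.

Now take any $\A(Z,m)$. Its right unity is $(1,0,0)$. Put $\theta(z,v,\xi)=\xi(1)$ and $\kappa(a,b)=\theta(ab)$. This form is non-degenerate. It satisfies \eqref{adj}, because $R_b$ is multiplication by $Lb$ and
\[
\theta\bigl((La)bc+a(Lb)c+ab(Lc)\bigr)=\theta\bigl((L+2)(abc)\bigr)=0 .
\]
Multiplications by elements of $Z$ lie in the centroid. They exhaust it, since $\dim\A_1=\dim Z$. Thus the centroid is the local algebra $Z$. So $\A(Z,m)$ is indecomposable, determines $Z$, and has $d=\dim Z$ and $n=2d+m$.
\end{proof}

In particular $n\geqslant2$, and one needs at least $2N$ components to attach $N$ variables to $N$ independent forms. The next lemma describes all cocycle operators at once.

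\begin{Lemma}\label{flag}
There is a basis $e_1=e$, $e_2,\dots,e_n\in\ker\chi$ of $\A$ in which all $R_a$, all $L_a$ and all cocycle operators are lower triangular. The diagonal entries of $R_a$ are all equal to $\chi(a)$. Those of $L_a$ are $\mu_i\chi(a)$, where $\mu_1=1,\mu_2,\dots,\mu_n$ are the eigenvalues of $L$. Those of a cocycle operator $C$ are all equal to one vector field
\begin{equation}\label{V}
V=\gamma(y)\partial_x+Y,\qquad Y=\sum_\alpha Y^\alpha(y)\partial_\alpha,\qquad\sum_\alpha\partial_\alpha Y^\alpha=0 .
\end{equation}
Conversely, every such $V$, acting componentwise, is a cocycle operator.
\end{Lemma}

\begin{proof}
Let $\cT$ be the associative algebra generated by all $X$ such that $X\partial_x^k$ is a derivation for some $k\in\{1,2,3\}$. It contains every $R_c$, since $R_c\partial_x=-\ad_c$. So it contains all coefficients of \eqref{C}. By \eqref{X} the $R_c$ are central in $\cT$.

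Put $b=e$ in \eqref{X}. For $k=2,3$ we get $[L,X]=-kX$. For $k=1$ we get $(\ad L+1)X=R_{Xe}$. The space of all $R_c$ is $\ad L$-invariant, so in the latter case $X=R_c+X'$ with $X'$ in the generalized $(-1)$-eigenspace of $\ad L$. Hence $\cT$ is generated by $1$, by the central nilpotent operators $R_c-\chi(c)$, and by operators that map every $\A_\mu$ to $\A_{\mu-k}$ for some $k\in\{1,2,3\}$. A product of $n$ operators of the second kind is zero, and so is a product of $n$ operators of the third kind. Therefore
\begin{equation}\label{local}
\cT=\CC\oplus\cN ,
\end{equation}
where $\cN$ is a nilpotent ideal. It consists of the traceless elements of $\cT$ and contains all $\hat f$ and $\hat h$.

By \eqref{X}, $[L_b,\cT]\subset\cT$. Commutators are traceless, so $[L_b,\cT]\subset\cN$, and the subspaces $\cN^j\A$ are invariant under all $L_b$. On $\cN^j\A/\cN^{j+1}\A$ the algebra $\cT$ acts by scalars, and \eqref{ids} becomes
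\[
[L_a,L_b]=\chi(b)L_a-\chi(a)L_b .
\]
On this quotient the $L_a$ span a solvable Lie algebra, whose derived algebra consists of the $L_a$ with $a\in\ker\chi$. By Lie's theorem, every composition factor of $\A$ under $\cT$ and the $L_a$ is one-dimensional, and $L_a$ acts on it as $\mu\chi(a)$ for some $\mu$.

The subspace $\ker\chi$ is invariant under the $L_a$. It is also invariant under $\cT$: applying the second relation in \eqref{X} to $e$ gives $(1+\delta_{k1})\chi(Xb)=(k+1)\chi(Xe)\chi(b)$. A composition series through $\ker\chi$ now gives the basis. The divergence condition in \eqref{V} follows from \eqref{div}. The converse follows from Theorem~\ref{centext} with $\eta_\alpha=Y^\alpha\kappa$ and $g=\gamma\kappa$.
\end{proof}

\section{Bi-Hamiltonian structure}

Fix two cocycle operators $C_0$, $C_1$ with diagonal parts $V_i=\gamma_i\partial_x+Y_i$. They define the compatible Poisson brackets $\{\cH,\mathcal F\}_i=\K(\cP_i\delta\cH,\delta\mathcal F)$, where
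\begin{equation*}
\cP_0=C_0,\qquad \cP_1=\ad_u+C_1,
\end{equation*}
and $\delta$ is the variational derivative with respect to $\K$. The Euler equation is
\begin{equation}\label{euler2}
u_t=\bc{u,\bar u}+C_1\bar u,\qquad C_0\bar u=u_x .
\end{equation}
It becomes \eqref{euler} for $u=C_0w$ and $\bar u=w_x$. For constant coefficients it is the flow $t_2$ of \cite{Sz}, whose operators $\mathcal I_i$ are $C_i\partial_x^{-1}$.

\begin{Proposition}\label{lax}
The system \eqref{euler2} has the Lax representation
\[
\bigl[\partial_t-\lambda\partial_x+\ad_{\bar u},\ C_1+\ad_u-\lambda C_0\bigr]=0 .
\]
\end{Proposition}

\begin{proof}
The $C_i$ are derivations commuting with $\partial_x$ and $\partial_t$. So the commutator is the adjoint action of $u_t-\bc{u,\bar u}-C_1\bar u+\lambda(C_0\bar u-u_x)$.
\end{proof}

The commutator $[C_0,C_1]$ does not enter this computation. This is the freedom that will produce new dimensions.

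We call $C_0$ \emph{non-resonant} if it has constant coefficients and $V_0=\nu_0\partial_x+\sum\nu_\alpha\partial_\alpha$ satisfies
\begin{equation}\label{dioph}
|\nu\cdot\mathbf k|\geqslant c_0|\mathbf k|^{-s}\qquad\text{for all }\mathbf k\in\mathbb Z^{N+1}\setminus\{0\},
\end{equation}
for some $c_0,s>0$. Almost every real vector $\nu$ has this property.

\begin{Theorem}\label{hier}
Let $C_0$ be non-resonant and let $C_1$ be any cocycle operator. There are continuous polynomial functionals $\cH_{c,k}$ on $\LA$, defined for $k\geqslant0$ and linear in $c\in\A$, with smooth variational derivatives and the following properties.
\begin{enumerate}
\item[$(i)$] $\cH_{c,0}=\K(c,u)$ and $\cP_1\delta\cH_{c,k}=\cP_0\delta\cH_{c,k+1}$ for all $k\geqslant0$.
\item[$(ii)$] All $\cH_{c,k}$ are in involution for both brackets, and the flows $u_t=\cP_1\delta\cH_{c,k}$ commute. The flow with $(c,k)=(e,1)$ is \eqref{euler2}.
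\item[$(iii)$] If $R_{c_1},\dots,R_{c_l}$ are linearly independent, then any finitely many of the $\cH_{c_j,k}$ have linearly independent differentials on a dense open subset of $\LA$.
\end{enumerate}
In particular the chain of $e$ is always infinite, and there are $n$ independent infinite chains if $L$ is invertible.
\end{Theorem}

\begin{proof}
Write $\LA=\A\oplus\LA^0$, where $\LA^0$ consists of the functions with zero mean. By \eqref{local}, the symbol of $C_0$ is ${\rm i}\nu\cdot\mathbf k$ plus an $\cN$-valued polynomial in $\mathbf k$. Its inverse is a finite geometric series, which grows at most polynomially by \eqref{dioph}. Hence $C_0$ has a continuous inverse on $\LA^0$.

$(i)$ Let $\ep$ be a formal parameter. Adjoin the skew-adjoint derivation $\cD=C_0-\ep C_1$ to the Lie algebra $\LA[[\ep]]$. We look for $\xi=\sum_{k\geqslant1}\ep^k\xi_k$ with $\xi_k\in\LA^0$, and $\pi=\sum_{k\geqslant0}\ep^k\pi_k$ with $\pi_k\in\A$, such that
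\begin{equation}\label{dress}
{\rm e}^{-\ad_\xi}(\cD-\ep u)=\cD-\ep\pi .
\end{equation}
The coefficient of $\ep^k$ reads $C_0\xi_k+\pi_{k-1}=\Phi_k$, where $\Phi_1=u$ and $\Phi_k$ is a differential polynomial in $u,\xi_1,\dots,\xi_{k-1}$. So $\xi_k$ and $\pi_{k-1}$ exist, are unique, and are continuous polynomial functions of $u$. Define
\[
\sum_k\ep^k\cH_{c,k}=\K(c,\pi),\qquad \psi_c=\sum_k\ep^k\psi_{c,k}={\rm e}^{\ad_\xi}c .
\]
The operator $\cD$ kills constants, and constants commute with each other. Thus $c$ commutes with $\cD-\ep\pi$, and $\psi_c$ commutes with $\cD-\ep u$. This says that $(\cP_0-\ep\cP_1)\psi_c=0$.

It remains to see that $\psi_{c,k}=\delta\cH_{c,k}$. Differentiate \eqref{dress} in a direction $\dot u$. By the formula for the derivative of the exponential, there is $\zeta\in\LA[[\ep]]$ such that
\[
\ep\dot\pi=\ep\,{\rm e}^{-\ad_\xi}\dot u+(\cD-\ep\ad_\pi)\zeta .
\]
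The operator $\cD-\ep\ad_\pi$ is skew-adjoint and kills $c$. Pairing with $c$ therefore gives $\K(c,\dot\pi)=\K(\psi_c,\dot u)$, as required. Finally, $\pi_0$ is the mean of $u$, so $\cH_{c,0}=\K(c,u)$.

$(ii)$ We use Magri's argument \cite{Ma}. By $(i)$ and skew-symmetry,
\[
\{\cH_{c,k},\cH_{c',k'}\}_0=\{\cH_{c,k-1},\cH_{c',k'}\}_1=\{\cH_{c,k-1},\cH_{c',k'+1}\}_0 .
\]
Iterating leads to $\{\cH_{c,0},\cH_{c',k+k'}\}_0$, which is zero because $C_0c=0$. So all brackets vanish and the Hamiltonian flows commute. The function $\bar u=\psi_{e,1}=(\xi_1)_x$ satisfies $C_0\bar u=u_x$, which identifies the flow $(e,1)$ with \eqref{euler2}.

$(iii)$ Fix $m$. Since the $\psi_{c_j,k}$ are polynomial in $u$, it is enough to find one point where those with $k\leqslant m$ are independent. Rescaling $\ep$ shows that $\psi_{c,k}(\tau u;C_1)=\tau^k\psi_{c,k}(u;C_1/\tau)$. Letting $\tau\to\infty$ reduces the problem to the case $C_1=0$.

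Take $u=-e+\tau v$ with $v\in\LA^0$ and $\tau$ now small. To first order in $\tau$, equation \eqref{dress} is $(C_0-\ep\partial_x)\xi=\ep\tau v$. Hence
\[
\psi_{c,0}=c,\qquad\psi_{c,k}=\tau R_cB^kv+O(\tau^2)\quad(k\geqslant1),\qquad B=C_0^{-1}\partial_x .
\]
The functions $R_cB^kv$ have zero mean. So it suffices to find $v$ that is not killed by any operator $T=\sum_{k=1}^mR_{a_k}B^k$, where the $a_k\in\operatorname{span}(c_1,\dots,c_l)$ are not all zero.

The symbol of $B$ equals $b(\mathbf k)=\mathbf k_0/(\nu\cdot\mathbf k)$ modulo $\cN$, and $b$ takes infinitely many values. Let $j$ be maximal such that all $R_{a_k}$ lie in $\cN^j$, where $\cN^0=\cT$. Modulo $\cN^{j+1}$, the symbol of $T$ is the nonzero polynomial $\sum_kb^kR_{a_k}$ in $b$. Hence $T$ is nonzero at infinitely many frequencies. Now start from $v=0$. Whenever some such $T$ kills $v$, add to $v$ a Fourier mode at a new frequency which $T$ does not kill. Each step lowers the dimension of the space of tuples $(a_k)$ with $Tv=0$, so the process ends with the required $v$.

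The last assertion follows from $R_e=1$ and $R_ce=Lc$.
\end{proof}

\section{Number of independent variables}\label{sec:dim}

In this section coefficients and solutions are analytic, all statements are local, and $V_0\neq0$.

Sato and Kashiwara \cite{SK} attach to a square matrix of linear differential operators a determinant, which is a homogeneous polynomial in the covector $p$. It is the principal symbol of the Dieudonn\'e determinant. It is multiplicative and independent of coordinates, and for a triangular matrix it is the product of the principal symbols of the diagonal entries.

Apply this to the linearization of a system at a solution. Let $\Delta$ be the smallest complex distribution such that, at generic points, the determinant is a polynomial in the symbols of vectors from $\Delta$. The \emph{essential dimension} is the generic rank of the Lie algebra of vector fields generated by $\Delta$.

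An operator with a differential inverse has a determinant of degree zero. So the essential dimension is unchanged by changes of the independent variables and by invertible differential transformations of the unknowns and of the equations. Also, an operator that does not contain $\partial_s$ has a determinant that does not contain $p_s$. Consequently, a system of essential dimension $D$ cannot be transformed in this way into one that differentiates in fewer than $D$ coordinates. Nor can it be transformed into a triangular system whose diagonal blocks together differentiate in fewer than $D$ coordinates.

Let $\rk\operatorname{Lie}(Y_0,Y_1)$ be the generic rank of the Lie algebra generated by $Y_0$ and $Y_1$.

\begin{Theorem}\label{main}
Write $w=\sum w^ie_i$ in the basis of Lemma~{\rm\ref{flag}}, and put $\varphi=w^1$. The system \eqref{euler} consists of the scalar equation
\begin{equation}\label{scalar}
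V_0\varphi_t=V_1\varphi_x+\varphi_xV_0\varphi_x-\varphi_{xx}V_0\varphi
\end{equation}
and, for $i=2,\dots,n$, the equations
\begin{equation}\label{tower}
V_0w^i_t=V_1w^i_x+\varphi_xV_0w^i_x-w^i_{xx}V_0\varphi+\mu_i\bigl(w^i_xV_0\varphi_x-\varphi_{xx}V_0w^i\bigr)+F_i ,
\end{equation}
where $F_i$ is a differential polynomial in $w^1,\dots,w^{i-1}$. At every solution, the essential dimension is at most $2+\rk\operatorname{Lie}(Y_0,Y_1)$, with equality if $Y_0\wedge Y_1\not\equiv0$. In particular, if $C_0$ and $C_1$ have constant coefficients, it is at most $4$ for all $n$ and $N$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{flag}, the product $e_j\cdot e_k$ involves only those $e_i$ with $i\geqslant\max(j,k)$. Moreover $(a\cdot b)^1=a^1b^1$, and for $i>1$
\[
(a\cdot b)^i=a^ib^1+\mu_ia^1b^i+\bigl(\text{terms }a^jb^k\text{ with }j,k<i\bigr).
\]
For $l=0,1$, the component $(C_lw)^i$ equals $V_lw^i$ plus terms in $w^1,\dots,w^{i-1}$. Substitution into \eqref{euler} gives \eqref{scalar} and \eqref{tower}.

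The linearization is therefore triangular. All its diagonal entries have the principal symbol
\[
Q=V_0(p)\,(p_t-\varphi_xp_x)-p_x\bigl(V_1(p)-(V_0\varphi)\,p_x\bigr),
\]
so the determinant is $Q^n$. Hence $\Delta\subset\operatorname{span}(\partial_t,\partial_x,Y_0,Y_1)$. Where $Y_0\wedge Y_1\neq0$, the four linear factors displayed in $Q$ are independent. Then $Q$ has rank four and the inclusion is an equality. Finally, $Y_0$ and $Y_1$ involve only the variables $y$. So $\partial_t$, $\partial_x$, $Y_0$, $Y_1$ generate a Lie algebra of rank $2+\rk\operatorname{Lie}(Y_0,Y_1)$. Constant fields commute, which gives the last statement.
\end{proof}

For constant coefficients with $Y_0\wedge Y_1\neq0$, the superfluous derivatives can be eliminated by an explicit substitution; see Appendix~\ref{app}. With variable coefficients there is no bound.

\begin{Theorem}\label{every}
Let $N\geqslant2$, and let $\A$ be any indecomposable admissible Novikov algebra. Put $C_i=V_i$, where
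\begin{equation}\label{fields}
V_0=\partial_x+\sum_{\alpha=1}^N2^{\alpha/(N+1)}\partial_\alpha,\qquad V_1=\sum_{j=1}^{N-1}\cos(jy_1)\,\partial_{j+1}.
\end{equation}
Then \eqref{euler} has essential dimension $N+2$ at every solution. It has a Lax pair, and it belongs to an infinite commuting bi-Hamiltonian hierarchy on $\LA$ with independent Hamiltonians. The same holds for all cocycle operators with the diagonal parts \eqref{fields}, provided that $C_0$ has constant coefficients.
\end{Theorem}

\begin{proof}
Both fields have the form \eqref{V}, so they are cocycle operators. For $\mathbf k\neq0$, the number $\nu\cdot\mathbf k$ is a nonzero algebraic integer in the field $\mathbb Q(2^{1/(N+1)})$, which has degree $N+1$. Its norm is at least $1$ in absolute value, and its conjugates are $O(|\mathbf k|)$. So \eqref{dioph} holds with $s=N$, and Proposition~\ref{lax} and Theorem~\ref{hier} apply.

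Next,
\[
(\ad Y_0)^{2l}Y_1=(-\nu_1^2)^l\sum_{j=1}^{N-1}j^{2l}\cos(jy_1)\,\partial_{j+1},\qquad l\geqslant0 .
\]
By the Vandermonde determinant, $\operatorname{Lie}(Y_0,Y_1)$ contains each field $\cos(jy_1)\partial_{j+1}$. One more bracket with $Y_0$ gives $\sin(jy_1)\partial_{j+1}$. Together with $Y_0$, these fields span all $y$-directions at every point. Since $Y_0\wedge Y_1\not\equiv0$, Theorem~\ref{main} gives the essential dimension $N+2$.
\end{proof}

\begin{Remark}
Integrability here means a Lax representation and infinitely many independent Hamiltonians in involution. The Hamiltonians are nonlocal, as in \cite{Sz}. We do not claim that they form a complete family, or that the Cauchy problem is well posed. Theorem~\ref{main} shows that a triangular structure is unavoidable in this class, and that variable coefficients are unavoidable beyond $3+1$ dimensions.
\end{Remark}

\section{Examples}

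\subsection{Algebra $\A(\CC,0)$}

This is the algebra $(N6)$ with parameter $-2$ of \cite{Sz}. Its multiplication is
\[
(a_1,a_2)\cdot(b_1,b_2)=(a_1b_1,\ a_2b_1-2a_1b_2),
\]
and $\kappa(a,b)=a_1b_2+a_2b_1$. By Theorem~\ref{bound} it is the smallest admissible algebra. Take $C_0=V_0$ and $C_1=V_1+\beta\hat h\partial_x^3$, where $\beta\in\CC$ and $\hat h(a_1,a_2)=(0,a_1)$ gives the Gelfand--Fuchs cocycle. For $w=(\varphi,\rho)$ the system \eqref{euler} is
\begin{equation}\label{two}
\begin{aligned}
V_0\varphi_t&=V_1\varphi_x+\varphi_xV_0\varphi_x-\varphi_{xx}V_0\varphi,\\
V_0\rho_t&=V_1\rho_x+\varphi_xV_0\rho_x-\rho_{xx}V_0\varphi-2\rho_xV_0\varphi_x+2\varphi_{xx}V_0\rho+\beta\varphi_{xxxx}.
\end{aligned}
\end{equation}
In the components $(u,v)=(V_0\varphi,V_0\rho)$, and with the standard pairing, the Poisson tensors are
\[
\cP_0=\begin{pmatrix}0&V_0\\V_0&0\end{pmatrix},\qquad
\cP_1=\begin{pmatrix}0&u_x-u\partial_x+V_1\\-2u_x-u\partial_x+V_1&v_x+2v\partial_x+\beta\partial_x^3\end{pmatrix}.
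\]
On fields with zero mean, the two Hamiltonians of \eqref{two} are
\begin{align*}
\cH_{e,1}&=\int_\Omega\rho_xV_0\varphi\dx,\\
\cH_{e,2}&=-\int_\Omega\Bigl[\rho\bigl(V_1\varphi_x+\varphi_xV_0\varphi_x-\varphi_{xx}V_0\varphi\bigr)+\tfrac12\beta\varphi_{xx}^2\Bigr]\dx .
\end{align*}
With the fields \eqref{fields}, this is a two-component system of essential dimension $N+2$. It has two independent infinite chains of Hamiltonians, since $L=\operatorname{diag}(1,-2)$ is invertible.

The first equation of \eqref{two} is the condition that the vector fields
\[
V_1-\lambda V_0-(V_0\varphi)\partial_x\qquad\text{and}\qquad\partial_t-(\lambda+\varphi_x)\partial_x
\]
commute. For $V_0=\partial_1$ and $V_1=\partial_2$ it is the known four-dimensional Pavlov equation, a reduction of the systems in \cite{MS}. This choice attains the bound $4$ of Theorem~\ref{main}.

\subsection{Algebras $\A(Z,0)$}

For $Z=\CC[s]/(s^2)$ we obtain the algebra $(N3)\otimes(N6)$ of \cite[Section~6.3]{Sz}. There is only one local algebra of dimension two, so Theorem~\ref{bound} explains the uniqueness of this example. In the system written there, $Y_0$ and $Y_1$ are both multiples of $\partial_y$. Its essential dimension is therefore at most $3$: the derivative in the fourth variable occurs only in the terms $F_i$ of \eqref{tower}.

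Three independent invariant forms first appear for $n=6$. There are exactly two such algebras, corresponding to $Z=\CC[s]/(s^3)$ and $Z=\CC[s_1,s_2]/(s_1,s_2)^2$.

\appendix
\section{Normal form for constant coefficients}\label{app}

Here we do not require periodicity in $y$.

\begin{Proposition}
Let $C_0$, $C_1$ have constant coefficients, with $Y_0\wedge Y_1\neq0$. An invertible linear differential substitution takes \eqref{euler} to the system of the same form in which $\sum_\alpha\hat\eta_{i,\alpha}\partial_\alpha$ is replaced by $Y_i$, $i=0,1$. The new system contains derivatives only along $\partial_t$, $\partial_x$, $Y_0$ and $Y_1$. If $[C_0,C_1]=0$, which always holds when $L$ is invertible, a second substitution removes the dispersive terms and gives
\[
V_0w_t=\bc{V_0w,w_x}+V_1w_x .
\]
\end{Proposition}

\begin{proof}
Choose linear functions $s_0$, $s_1$ of $y$ with $Y_is_j=\delta_{ij}$. Put
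\[
m_\alpha=\sum_{i=0,1}s_i\bigl(\hat\eta_{i,\alpha}-Y_i^\alpha\bigr),\qquad Gw=\sum_\beta\frac{m^\beta}{\beta!}\,\partial_y^\beta w .
\]
Thus $Gw$ is the Taylor expansion of $w(y+m)$. The $m_\alpha$ take values in $Z(\A)\cap\cN$. So the sum is finite, $G-1$ is nilpotent, and $G$ has a differential inverse. By the Leibniz rule $G(u\cdot v)=Gu\cdot Gv$. The operator $G$ commutes with $\partial_x$, $\partial_t$ and $\cT$, and the chain rule gives
\[
Y_iG=G\sum_\alpha\hat\eta_{i,\alpha}\partial_\alpha .
\]
Hence $Gw$ satisfies \eqref{euler} with $C_i$ replaced by $V_i+S_i$, where $S_i=(\hat g_i-\gamma_i)\partial_x+\hat f_i\partial_x^2+\hat h_i\partial_x^3$. This proves the first claim.

The $S_i$ are derivations with coefficients in $\cN$, and $[S_0,S_1]=[C_0,C_1]$. If they commute, then $G'=\exp(s_0S_0+s_1S_1)$ is an invertible differential operator that preserves the bracket and satisfies $V_iG'=G'(V_i+S_i)$. This is the second substitution.

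Finally, suppose that $L$ is invertible. Then every element of $\A$ has the form $R_ce$. So any operator commuting with all $R_b$ is itself some $R_c$. Thus $\cT$ is commutative and $[C_0,C_1]=0$.
\end{proof}

\end{document}
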